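\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry for the Robin Lane--Emden problem]{Symmetry and symmetry breaking for the Robin Lane--Emden problem in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the subcritical equation $-\Delta u=u^p$ in a ball of radius $R$, with the Robin condition $\partial_\nu u+\beta u=0$, $\beta>0$, has exactly one positive solution if $(p-1)\beta R\le 2$. This follows from a theorem of Gidas--Ni--Nirenberg type for Robin problems. The constant $2$ is optimal in every dimension: given $k>2$, if $p$ is close enough to the critical exponent, then nonradial positive solutions exist for all $\beta$ with $(p-1)\beta R\ge k$.
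\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Lane--Emden problem
\begin{equation}\label{eqLE}
\begin{cases}
-\Delta u=u^p,\quad u>0 & \text{in } B,\\
\partial_\nu u+\beta u=0 & \text{on } \partial B,
\end{cases}
\end{equation}
in the unit ball $B\subset\R^n$, $n\ge2$. Here $\nu$ is the outer unit normal, $\beta>0$, and $1<p<p_*$, where $p_*=\frac{n+2}{n-2}$ for $n\ge3$ and $p_*=\infty$ for $n=2$. For a ball of radius $R$, one replaces $\beta$ by $\beta R$ throughout. The problem describes the equilibrium of a self-heating body which is cooled through its surface according to Newton's law.

One solution is found by rescaling a nonnegative minimizer of
\begin{equation}\label{eqMin}
m(p,\beta)=\inf_{0\ne\varphi\in H^1(B)}\frac{Q_\beta(\varphi)}{\|\varphi\|_{p+1}^2},
\qquad
Q_\beta(\varphi)=\int_B|\nabla\varphi|^2+\beta\int_{\partial B}\varphi^2 .
\end{equation}
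We call it a least energy solution. Minimizing among radial functions gives a radial solution. By elliptic regularity and the Hopf lemma, all $H^1$ solutions are smooth and positive on $\overline B$.

When $\beta=\infty$, the theorem of Gidas, Ni and Nirenberg \cite{GNN79} says that every solution is radial, and uniqueness follows by scaling. For finite $\beta$ the moving-plane argument breaks down, since a reflection sends boundary points to interior points, where the Robin condition gives no information. Indeed, Celentano, Masiello and Paoli \cite{CMP24} found nonradial positive solutions for certain specially designed nonlinearities. To our knowledge, the model case \eqref{eqLE} has remained open.

\smallskip
\noindent\textbf{Question A.} Is the solution of \eqref{eqLE} radial and unique for every $\beta>0$ and every $p\in(1,p_*)$? If not, under which condition on $p$ and $\beta$ is this true?

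\smallskip
Let us first describe what is known. Dai and Fu \cite{DF08} obtained uniqueness results of a perturbative nature, in particular for small $\beta$. Chen, Grossi and Li studied the asymptotic behavior of solutions in \cite{CGL26a}. In \cite{CGL26b} they proved uniqueness for $p$ close to $1$ by a compactness argument, and they examined the nondegeneracy of radial solutions. Most recently, Li and Xu \cite{LX26} proved uniqueness and nondegeneracy within the class of radial functions. What is left of Question~A is therefore the symmetry.

Our first result gives an explicit criterion for symmetry, valid for general nonlinearities.

\begin{thm}\label{thmSym}
Let $n\ge2$, $\beta>0$ and $q\in(1,\infty)$. Assume that
\begin{equation}\label{eqCond}
(q-1)\beta\le2\qquad\text{and}\qquad q\le p_*,
\end{equation}
and that at least one of these inequalities is strict. Let $f\in C^1((0,\infty))$ satisfy
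\begin{equation}\label{eqf}
tf'(t)\le qf(t)\qquad\text{for all }t>0 .
\end{equation}
If $u\in C^2(\overline B)$ is positive on $\overline B$ and solves
\begin{equation}\label{eqGen}
-\Delta u=f(u)\ \text{ in }B,\qquad \partial_\nu u+\beta u=0\ \text{ on }\partial B,
\end{equation}
then $u$ is radial, and $u'(r)<0$ for $0<r\le1$.
\end{thm}

\begin{cor}\label{corUni}
If $1<p<p_*$ and $(p-1)\beta\le2$, then \eqref{eqLE} has exactly one solution.
\end{cor}

In particular, when $n\ge3$ and $\beta\le\frac{n-2}{2}$, uniqueness holds in the whole subcritical range. For a ball with principal curvatures $\kappa=1/R$, the condition of the corollary reads $(p-1)\beta\le2\kappa$.

The proof of Theorem~\ref{thmSym} builds on an idea of Li, Wei and Yao \cite{LWY25}. To prove monotonicity of the planar Robin torsion function, they carry the sign of a first-order quantity along a deformation of the domain. They exclude a first loss of strictness by the Hopf lemma and, at corners, by Serrin's lemma together with the differentiated Robin condition. They also use the positivity of $\partial_{x_2}u+\beta u$ to make a reflection comparison work \cite[Proposition~3.1]{LWY25}.

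We apply this scheme to the caps cut from $B$ by spheres orthogonal to $\partial B$. Inversions in such spheres were used for Dirichlet problems by Naito, Nishimoto and Suzuki \cite{NNS96,NS98}; see \cite{LZ95} for the method of moving spheres. The usual Kelvin weight is compatible with the Robin condition only if $\beta\le\frac{n-2}2$, which gives nothing in the plane. We use the weight $a=2/(q-1)$ instead, as Busca and Man\'asevich \cite{BM02} did, in Emden--Fowler variables, for systems in $\R^n$. This produces an error term proportional to
\[
(x-c)\cdot\nabla u+au,
\]
where $c$ is the center of the sphere. The main point is that this quantity is a supersolution of the linearized equation, and that the Robin condition controls its boundary values in terms of smaller spheres \emph{in other directions}. Its sign and the reflection inequality can then be continued together.

The next theorem answers the first part of Question~A in the negative. It also shows that the constant $2$ is optimal in each dimension.

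\begin{thm}\label{thmBreak}
Let $n\ge2$ and $1<p<p_*$.
\begin{enumerate}
\item If $(p-1)\beta(n-1-\beta)\ge n$, then no least energy solution of \eqref{eqLE} is radial.
\item For every $k>2$ there is $p_k=p_k(n)<p_*$ such that \eqref{eqLE} has a nonradial solution whenever $p_k<p<p_*$ and $(p-1)\beta\ge k$.
\end{enumerate}
\end{thm}

Part (1) applies, for example, to $(n,p,\beta)=(3,4,1)$ and $(2,9,\frac12)$. There is no upper bound on $\beta$ in part (2). Thus, for a fixed $p$ near $p_*$, uniqueness fails for all large $\beta$, although it holds for $\beta=\infty$. Corollary~\ref{corUni} and part (2) determine the uniqueness region asymptotically as $p\to p_*$. We do not determine its exact boundary for a fixed $p$.

\textbf{Outline of the paper.} Section~\ref{Sec2} contains the proofs of Theorem~\ref{thmSym} and Corollary~\ref{corUni}. The nonradial solutions of Theorem~\ref{thmBreak} are obtained in Section~\ref{Sec3}.

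\section{The proof of radial symmetry}\label{Sec2}

We prove Theorem~\ref{thmSym} by a continuity argument over a family of caps. At the edge of a cap we shall need the following case of Serrin's corner lemma; see \cite{Ser71} and \cite[Lemma~S]{GNN79}.

\begin{lma}\label{lemS}
Let $\Sigma$ be the intersection of two open balls whose boundaries meet orthogonally, and let $x_0$ lie on both spheres. Suppose that $w\in C^2(\overline\Sigma)$, $w>0$ in $\Sigma$, $w(x_0)=0$, and
\[
\Delta w+b\cdot\nabla w+hw\le0\quad\text{in }\Sigma
\]
with bounded $b$ and $h$. If $\xi$ enters $\Sigma$ at $x_0$ transversally to both spheres, then $\partial_\xi w(x_0)>0$ or $\partial_\xi^2w(x_0)>0$.
\end{lma}

Let $u$ be as in Theorem~\ref{thmSym}, and put
\[
a=\frac2{q-1},\qquad \delta=a-\frac{n-2}2 .
\]
Then $aq=a+2$, and the assumption \eqref{eqCond}, with one inequality strict, becomes
\begin{equation}\label{eqad}
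a-\beta\ge0,\qquad\delta\ge0,\qquad (a-\beta,\delta)\ne(0,0).
\end{equation}
For $c\in\R^n$ we write $D_c\varphi=(x-c)\cdot\nabla\varphi+a\varphi$ and $v_c=D_cu$. For $|c|>1$ we also use the following notation.
\begin{itemize}
\item $\rho=\rho_c=(|c|^2-1)^{1/2}$, so that $\partial B_\rho(c)$ is orthogonal to $\partial B$.
\item $\Sigma_c=B\cap B_\rho(c)$ is the cap. Its boundary is the disjoint union of $T_c=\overline B\cap\partial B_\rho(c)$ and $\Gamma_c=\partial B\cap B_\rho(c)$.
\item $s=|x-c|$, $J=\rho^2/s^2$, and $x^c=c+J(x-c)$ is the inverse point of $x$.
\item $u_c(x)=J^au(x^c)$ and $w_c=u_c-u$.
\end{itemize}
Direct computation gives
\begin{equation}\label{eqGeo}
\rho^2-s^2=2c\cdot x-1-|x|^2,\qquad 1-|x^c|^2=J(1-|x|^2).
\end{equation}
Hence the inversion preserves $B$ and $\partial B$, and $w_c\in C^2(\overline B)$. Note that $J>1$ in $\Sigma_c\cup\Gamma_c$. For $x=c+s\theta\in\overline{\Sigma_c}$, the segment from $x$ to $x^c$ lies in $\overline B$. Integrating the derivative of $t^au(c+t\theta)$ along it, we get
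\begin{equation}\label{eqRay}
s^aw_c(x)=\int_s^{\rho^2/s}t^{a-1}v_c(c+t\theta)\,dt .
\end{equation}

\begin{lma}\label{lemId}
For each $|c|>1$ there is a bounded function $h_c$ such that
\begin{align}
-\Delta v_c-f'(u)v_c&\ge0 &&\text{weakly in }B,\label{eqv}\\
-\Delta w_c-4\delta s^{-2}D_cw_c-h_cw_c&\ge4\delta s^{-2}v_c &&\text{in }\Sigma_c,\label{eqw}\\
\partial_\nu w_c+\beta w_c&=(a-\beta)(J-1)u_c &&\text{on }\partial B.\label{eqwB}
\end{align}
Moreover, on $T_c$ we have
\begin{equation}\label{eqwT}
w_c=0,\qquad (x-c)\cdot\nabla w_c=-2v_c,\qquad \Delta w_c=4\delta\rho^{-2}v_c .
\end{equation}
\end{lma}

\begin{proof}
Differentiating \eqref{eqGen} gives $-\Delta v_c=f'(u)v_c+a\bigl(qf(u)-uf'(u)\bigr)$ in the weak sense. So \eqref{eqv} follows from \eqref{eqf}.

Use polar coordinates $x=c+e^t\theta$, and for a function $\varphi$ set $\tilde\varphi(t,\theta)=s^a\varphi(x)$. Then $\tilde\varphi_t=s^aD_c\varphi$ and
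\[
s^{a+2}\Delta\varphi=\tilde\varphi_{tt}-2\delta\tilde\varphi_t+2a\delta\tilde\varphi+\Delta_\theta\tilde\varphi .
\]
Since $\tilde u_c(t,\theta)=\tilde u(2\log\rho-t,\theta)$, only the first-order term changes sign when $u$ is replaced by $u_c$. Therefore $D_cu_c=-v_c$ on $T_c$, and
\begin{equation}\label{equc}
-\Delta u_c-4\delta s^{-2}D_cu_c=J^{a+2}f(J^{-a}u_c)\quad\text{in }\overline B .
\end{equation}
Taking $J=1$ gives \eqref{eqwT}. By \eqref{eqf}, $t^{-q}f(t)$ is nonincreasing. As $aq=a+2$, the right side of \eqref{equc} is at least $f(u_c)$ wherever $J\ge1$. Subtracting the equation of $u$ and writing $f(u_c)-f(u)=h_cw_c$, we obtain \eqref{eqw}.

On $\partial B$, \eqref{eqGeo} gives $2x\cdot(x-c)=s^2-\rho^2$, whence $\partial_\nu J=J(J-1)$. The inversion is conformal with factor $J$ and preserves $B$, so its differential sends $\nu(x)$ to $J\nu(x^c)$. The Robin condition at $x^c$ then yields $\partial_\nu u_c=a(J-1)u_c-\beta Ju_c$, and \eqref{eqwB} follows.
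\end{proof}

Differentiating \eqref{eqwB} in a direction $\tau$ tangent to $\partial B$, we find
\begin{equation}\label{eqDiff}
D^2w_c[\tau,\nu]+(1+\beta)\nabla w_c\cdot\tau=(a-\beta)\,\partial_\tau\bigl((J-1)u_c\bigr)\quad\text{on }\partial B .
\end{equation}

The central step is to turn weak inequalities for $v_c$ and $w_c$ into strict ones, up to the edge of the cap.

\begin{prop}\label{propStrict}
Let $|c|>1$, and suppose that
\begin{enumerate}
\item[(A1)] $v_c\ge0$ and $w_c\ge0$ in $\overline{\Sigma_c}$;
\item[(A2)] $v_{c'}\ge0$ on $T_{c'}$ for every $c'$ with $1<|c'|<|c|$.
\end{enumerate}
Then $v_c>0$ in $\overline{\Sigma_c}$, and $w_c>0$ in $\overline{\Sigma_c}\setminus T_c$.
\end{prop}

\begin{proof}
We treat the different portions of $\overline{\Sigma_c}$ in three parts.

\textbf{Part 1}. We show that $v_c>0$ in $\Sigma_c\cup\Gamma_c$. Let $x\in\Gamma_c$. By \eqref{eqGeo}, $\varepsilon:=c\cdot x-1>0$. The point $c'=c-\varepsilon x$ satisfies
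\[
c'\cdot x=1,\qquad |c'|^2=|c|^2-2\varepsilon-\varepsilon^2<|c|^2 .
\]
If $c'=x$, then $v_{c'}(x)=au(x)>0$. Otherwise $|c'|>1$ and $x\in T_{c'}$ by \eqref{eqGeo}, so $v_{c'}(x)\ge0$ by (A2). In both cases the Robin condition gives
\[
v_c(x)=v_{c'}(x)-\varepsilon\,x\cdot\nabla u(x)=v_{c'}(x)+\varepsilon\beta u(x)>0 .
\]
Thus $v_c\not\equiv0$ in the convex set $\Sigma_c$. By \eqref{eqv}, (A1) and the strong maximum principle, $v_c>0$ in $\Sigma_c$.

\textbf{Part 2}. We show that $w_c>0$ in $\Sigma_c\cup\Gamma_c$ and that $v_c>0$ on $T_c\cap B$. If $w_c\equiv0$ in $\Sigma_c$, then \eqref{eqw} and Part~1 force $\delta=0$, while \eqref{eqwB} forces $a=\beta$. This is excluded by \eqref{eqad}. Since the right side of \eqref{eqw} is nonnegative, the strong maximum principle gives $w_c>0$ in $\Sigma_c$.

At a zero of $w_c$ on $\Gamma_c$, the Hopf lemma would give $\partial_\nu w_c<0$, contrary to \eqref{eqwB}. On $T_c\cap B$ the Hopf lemma gives $(x-c)\cdot\nabla w_c<0$, which means $v_c>0$ by \eqref{eqwT}.

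\textbf{Part 3}. We show that $v_c>0$ on the edge $T_c\cap\partial B$. Suppose that $v_c(x_0)=0$ at a point of the edge. Let $\nu=x_0$ and $e=(c-x_0)/\rho$. These are orthogonal unit vectors, and we complete them to an orthonormal basis by vectors $\tau_3,\dots,\tau_n$ tangent to the edge.

Each of $-\nu,\tau_3,\dots,\tau_n$ is the initial velocity of a smooth curve in $T_c$ issuing from $x_0$, and $w_c$ vanishes along these curves. Together with \eqref{eqwT}, this gives $\nabla w_c(x_0)=0$, and then
\[
D^2w_c[\nu,\nu]=D^2w_c[\tau_j,\tau_j]=0\quad\text{at }x_0 .
\]
Also $\Delta w_c(x_0)=0$ by \eqref{eqwT}, so $D^2w_c[e,e]=0$ at $x_0$. Next we apply \eqref{eqDiff} with $\tau=e$. Since $J(x_0)=1$ and $\partial_eJ(x_0)=2/\rho$,
\[
D^2w_c[e,\nu]=\frac{2(a-\beta)}\rho\,u(x_0)\ge0\quad\text{at }x_0 .
\]
The vector $\xi=e-\nu$ enters $\Sigma_c$ transversally to both spheres, and we have found
\[
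\partial_\xi w_c(x_0)=0,\qquad \partial_\xi^2w_c(x_0)=-2D^2w_c[e,\nu]\le0 .
\]
This contradicts Lemma~\ref{lemS}.
\end{proof}

The property to be continued is
\begin{equation}\label{eqP}
v_c>0\quad\text{and}\quad w_c\ge0\quad\text{in }\overline{\Sigma_c}.
\end{equation}
We check that it holds for small caps.

\begin{lma}\label{lemStart}
There is $\lambda_0>1$ such that \eqref{eqP} holds whenever $1<|c|<\lambda_0$.
\end{lma}

\begin{proof}
Fix $s_0>0$ with $s_0\max|\nabla u|<a\min u$. Then $v_c>0$ in $\overline B\cap\overline{B_{s_0}(c)}$ for every $c$. Take $|c|$ so close to $1$ that $\rho^a\max u\le s_0^a\min u$. In particular $\rho\le s_0$, so $v_c>0$ in $\overline{\Sigma_c}$. Let $x\in\overline{\Sigma_c}$. If $\rho^2/s\le s_0$, then $w_c(x)\ge0$ by \eqref{eqRay}. Otherwise
\[
s^aw_c(x)=(\rho^2/s)^au(x^c)-s^au(x)\ge s_0^a\min u-\rho^a\max u\ge0 . \qedhere
\]
\end{proof}

We can now enlarge the caps, in all directions at the same time.

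\begin{proof}[Proof of Theorem~\ref{thmSym}]
Let
\[
\Lambda=\sup\{\lambda>1:\ \eqref{eqP}\text{ holds for all $c$ with }1<|c|<\lambda\},
\]
which is well defined by Lemma~\ref{lemStart}. Suppose that $\Lambda<\infty$. Then there are points $c_i\to c$, with $|c|=\Lambda$, such that \eqref{eqP} fails for each $c_i$.

Every point of $\Sigma_c$ belongs to $\Sigma_{\vartheta c}$ for $\vartheta<1$ close to $1$. Hence (A1) holds at $c$ by continuity. Condition (A2) holds by the definition of $\Lambda$. By Proposition~\ref{propStrict}, $v_c>0$ on the compact set $\overline{\Sigma_c}=\overline B\cap\overline{B_\rho(c)}$. It follows that $v_{c_i}>0$ in $\overline{\Sigma_{c_i}}$ for large $i$.

So there are $x_i\in\overline{\Sigma_{c_i}}$ with $w_{c_i}(x_i)<0$. A subsequence converges to some $\bar x\in\overline{\Sigma_c}$ with $w_c(\bar x)\le0$, and Proposition~\ref{propStrict} shows that $\bar x\in T_c$. The segments from $x_i$ to $x_i^{c_i}$ therefore shrink to $\bar x$. Since $v_c(\bar x)>0$, we have $v_{c_i}>0$ on these segments for large $i$. Now \eqref{eqRay} gives $w_{c_i}(x_i)\ge0$, a contradiction. Thus $\Lambda=\infty$.

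Fix a unit vector $e$ and $x\in B$ with $x\cdot e>0$. Let $c=\lambda e$ and $\lambda\to\infty$. By \eqref{eqGeo}, $x\in\Sigma_c$ for large $\lambda$, and $\lambda(J-1)\to2x\cdot e$. Hence $J\to1$ and
\[
x^c=x+(J-1)(x-c)\longrightarrow x-2(x\cdot e)e .
\]
Passing to the limit in $w_c(x)\ge0$ and $v_c(x)/\lambda>0$, we obtain
\[
u\bigl(x-2(x\cdot e)e\bigr)\ge u(x),\qquad \partial_eu(x)\le0 .
\]
The first inequality, used for $e$ and $-e$, shows that $u$ is invariant under all reflections fixing the origin. So $u$ is radial. Finally, $\partial_eu$ solves the linearized equation, and $\partial_eu(e)=-\beta u(e)<0$. By the strong maximum principle, $\partial_eu<0$ in $B\cap\{x\cdot e>0\}$. Hence $u'(r)<0$ on $(0,1]$.
\end{proof}

\begin{rmks}
The restrictions involving $p_*$ in Theorem~\ref{thmSym} cannot be dropped. For $0<|x_0|<1$, the nonradial function $u=(1-2x\cdot x_0+|x|^2)^{-\beta}$, of the type found in \cite{CMP24}, solves \eqref{eqGen} with
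\[
f(t)=2\beta(n-2-2\beta)\,t^{1+1/\beta}+4\beta(\beta+1)(1-|x_0|^2)\,t^{1+2/\beta}.
\]
If $n\ge3$ and $\beta\le\frac{n-2}2$, then \eqref{eqf} holds with $q=1+2/\beta\ge p_*$.
\end{rmks}

To finish the section, we deduce uniqueness. The uniqueness of the radial solution is due to Li and Xu \cite{LX26}; we include a short argument for the reader's convenience.

\begin{proof}[Proof of Corollary~\ref{corUni}]
A solution exists by \eqref{eqMin}, and every solution is radial by Theorem~\ref{thmSym} with $q=p$. Let $V$ be the regular radial solution of $-\Delta V=V^p$ with $V(0)=1$, on its maximal interval of positivity. Each radial solution of \eqref{eqLE} has the form $\tau^{2/(p-1)}V(\tau r)$ with $Z(\tau)=\beta$, where $Z=-rV'/V$. The Pohozaev function
\[
H=r^{n-2}V^2\Bigl(Z^2-(n-2)Z+\frac2{p+1}r^2V^{p-1}\Bigr)
\]
satisfies $H(0)=0$ and $H'=\bigl(\frac{2n}{p+1}-n+2\bigr)r^{n-1}V^{p+1}>0$. Consequently
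\[
rZ'=Z^2-(n-2)Z+r^2V^{p-1}>0 ,
\]
so $\tau$ is determined by $\beta$.
\end{proof}

\section{Some nonradial solutions}\label{Sec3}

We now show that symmetry can fail once $(p-1)\beta$ exceeds $2$. The mechanism is that a Robin solution can move its peak to the boundary, where only half of the peak costs energy. We first detect this at the linear level, by applying the Robin operator to a derivative of the radial solution.

\begin{prop}\label{propExp}
Let $1<p<p_*$, and let $u$ be a radial solution of \eqref{eqLE}. Then
\begin{equation}\label{eqBd}
u(1)^{p-1}<\frac n{p-1}.
\end{equation}
If $(p-1)\beta(n-1-\beta)\ge n$, then $u$ is not a minimizer of \eqref{eqMin}.
\end{prop}

\begin{proof}
\textbf{Part 1}. The bound \eqref{eqBd}. Let $a=2/(p-1)>\frac{n-2}2$ and $y=u^{-1/a}$. Then $y'>0$ on $(0,1]$, and
\[
y\,\Delta y=(a+1)(y')^2+\frac1a .
\]
Put $h=y''-y'/r=r(y'/r)'$. We have $\Delta y=h+ny'/r$ and $(\Delta y)'=h'+nh/r$, so differentiating the equation gives
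\[
\bigl(r^ny^{-2a-1}h\bigr)'=(2a+2-n)\,r^{n-1}y^{-2a-2}(y')^2>0 .
\]
Thus $h>0$, and $y'(r)/r>y''(0)=1/(na\,y(0))$ for $r>0$. Integrating, we get
\[
y(1)>y(0)+\frac1{2na\,y(0)}\ge\Bigl(\frac2{na}\Bigr)^{1/2}.
\]
Since $u^{p-1}=y^{-2}$, this is \eqref{eqBd}.

\textbf{Part 2}. Instability. If $u$ minimizes \eqref{eqMin}, the second variation gives
\begin{equation}\label{eqSec}
Q_\beta(\varphi)\ge p\int_Bu^{p-1}\varphi^2\qquad\text{whenever }\int_Bu^p\varphi=0 .
\end{equation}
The function $\varphi=\partial_{x_1}u=u'(r)x_1/r$ is odd in $x_1$, so it is admissible. It solves $-\Delta\varphi=pu^{p-1}\varphi$. On $\partial B$, the equation and the Robin condition for $u$ give $\varphi=-\beta u(1)x_1$ and
\[
\partial_\nu\varphi+\beta\varphi=\bigl(u''(1)+\beta u'(1)\bigr)x_1=u(1)\bigl[\beta(n-1-\beta)-u(1)^{p-1}\bigr]x_1 .
\]
Therefore
\[
Q_\beta(\varphi)-p\int_Bu^{p-1}\varphi^2=-\beta u(1)^2\bigl[\beta(n-1-\beta)-u(1)^{p-1}\bigr]\int_{\partial B}x_1^2 .
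\]
If $(p-1)\beta(n-1-\beta)\ge n$, this is negative by \eqref{eqBd}, contradicting \eqref{eqSec}.
\end{proof}

For the second part of Theorem~\ref{thmBreak} we compare interior and boundary concentration. Such comparisons are familiar from critical Neumann problems \cite{Wan91} and from planar problems with a large exponent \cite{RW94}. From now on $P=p+1$.

For $n\ge3$, let $2^*=\frac{2n}{n-2}$, let $S$ be the best constant in $S\|\varphi\|_{2^*}^2\le\|\nabla\varphi\|_2^2$ on $\R^n$, and put $S_+=2^{-2/n}S<S$. On a ball $\Omega$ of radius $R$ one has the known inequality
\begin{equation}\label{eqSob}
S_+\|\varphi\|_{L^{2^*}(\Omega)}^2\le\int_\Omega|\nabla\varphi|^2+\frac{n-2}{2R}\int_{\partial\Omega}\varphi^2,\qquad\varphi\in H^1(\Omega).
\end{equation}
To see this, extend $\varphi$ to $\R^n$ by its Kelvin transform. This doubles $\int|\varphi|^{2^*}$, and the Dirichlet integral of the extension is twice the right side of \eqref{eqSob}. We shall also use the test functions
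\begin{equation}\label{eqTest}
\psi_\epsilon(x)=\epsilon^{-(n-2)/2}\psi\bigl((x-x_0)/\epsilon\bigr),
\end{equation}
where $x_0$ is a boundary point and $0\le\psi\in C_c^\infty(\R^n)$ is radial and almost optimal for $S$. As $\epsilon\to0$, the boundary integral of $\psi_\epsilon^2$ is $O(\epsilon)$, while the integrals of $|\nabla\psi_\epsilon|^2$ and $\psi_\epsilon^{2^*}$ over the domain tend to one half of those over $\R^n$. So the critical Robin quotient of $\psi_\epsilon$ can be made arbitrarily close to $S_+$.

\begin{prop}\label{propBdd}
Let $k>2$, let $p_i<p_*$ tend to $p_*$, and let $(\beta_i)$ be a bounded sequence with $(p_i-1)\beta_i\ge k$. Then, for large $i$, no minimizer for $m(p_i,\beta_i)$ is radial.
\end{prop}

\begin{proof}
Suppose that radial minimizers $u$ exist along a subsequence. We omit the index $i$ and normalize $\|u\|_P=1$.

\textbf{Part 1}. The case $n\ge3$. The functions \eqref{eqTest} give $\limsup m(p,\beta)\le S_+$, and H\"older's inequality gives $\|u\|_{2^*}\ge1-o(1)$. By \eqref{eqSob},
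\[
S_+-o(1)\le m(p,\beta)-\Bigl(\beta-\frac{n-2}2\Bigr)\int_{\partial B}u^2 .
\]
Since $\beta>k(n-2)/4$ and $k>2$, it follows that $u(1)\to0$. Now $u-u(1)\in H_0^1(B)$, so
\[
m(p,\beta)\ge\int_B|\nabla u|^2\ge S\|u-u(1)\|_{2^*}^2\ge S-o(1).
\]
This contradicts $S_+<S$.

\textbf{Part 2}. The case $n=2$. Passing to a subsequence, we assume that $b_i=1/(\beta P)$ tends to some $b\in[0,1/k]$. Define
\[
M_j=\max_{\tau\ge0}\,(b+j\tau)e^{-4\tau},\qquad j=1,2 .
\]
Then $M_2>M_1$. This is clear if $M_1$ is attained at some $\tau>0$. Otherwise $M_1=b$, and $(b+2\tau)e^{-4\tau}$ has derivative $2-4b>0$ at $\tau=0$.

As $u$ is radial, the Cauchy--Schwarz inequality gives
\[
2\pi u(r)^2\le Q_\beta(u)\Bigl(\frac1\beta+\log\frac1r\Bigr).
\]
Substituting $r=e^{-P\tau}$, we obtain
\[
1=\int_B|u|^P\le\Bigl(\frac{P\,m(p,\beta)}{2\pi}\Bigr)^{P/2}\,2\pi P\int_0^\infty\bigl[(b_i+\tau)e^{-4\tau}\bigr]^{P/2}d\tau .
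\]
The last integral is at most $(M_1+o(1))^{P/2-1}$. Hence
\begin{equation}\label{eqLow}
\liminf P\,m(p,\beta)\ge2\pi/M_1 .
\end{equation}

On the other hand, fix $x_0\in\partial B$ and $\tau>0$, and let
\[
\ell(x)=\min\Bigl\{P\tau,\ \log_+\frac1{|x-x_0|}\Bigr\},\qquad\varphi=\frac1\beta+2\ell .
\]
The disk lies on one side of its tangent at $x_0$, so $\int_B|\nabla\ell|^2\le\pi P\tau$. Moreover $\int_{\partial B}\ell^2\le C$, and $\beta$ is bounded. Thus $Q_\beta(\varphi)\le2\pi P(b_i+2\tau)+C$. Also, $\varphi=P(b_i+2\tau)$ on a set of area at least $C^{-1}e^{-2P\tau}$, so
\[
\|\varphi\|_P^2\ge(1-o(1))\,P^2(b+2\tau)^2e^{-4\tau}.
\]
Optimizing in $\tau$ gives $\limsup P\,m(p,\beta)\le2\pi/M_2$, which contradicts \eqref{eqLow}.
\end{proof}

If $\beta$ is very large, a boundary peak need not have least energy. We then isolate it by truncating the nonlinearity away from one boundary point, in the spirit of the penalization method of del Pino and Felmer \cite{dPF96}.

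\begin{prop}\label{propLarge}
Let $p_i<p_*$ tend to $p_*$, and let $\beta_i\to\infty$. Then, for large $i$, problem \eqref{eqLE} with $(p,\beta)=(p_i,\beta_i)$ has a nonradial solution.
\end{prop}

\begin{proof}
It suffices to find such solutions along a subsequence of any given subsequence. We again omit the index $i$. Put $R=\beta$ and $\Omega=B_R(Re_n)\subset\{x_n>0\}$, so that $0\in\partial\Omega$. By scaling, it is enough to find $\mu>0$ and a positive solution of
\begin{equation}\label{eqScaled}
-\Delta u=\mu u^p\ \text{ in }\Omega,\qquad\partial_\nu u+u=0\ \text{ on }\partial\Omega,
\end{equation}
which is not radial about $Re_n$. Write
\[
Q(\varphi)=\int_\Omega|\nabla\varphi|^2+\int_{\partial\Omega}\varphi^2 .
\]
For $x=(x',x_n)$ let $x^*=(-x',x_n)$, and call $\varphi$ even if $\varphi(x^*)=\varphi(x)$.

In any fixed ball $B_L=B_L(0)$, the boundary $\partial\Omega$ is a graph converging smoothly to $\{x_n=0\}$. After flattening it, we may use local embedding theorems and elliptic estimates with constants independent of $i$. Integration along vertical segments starting on $\partial\Omega$ gives
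\begin{equation}\label{eqLoc}
\|\varphi\|_{H^1(\Omega\cap B_L)}^2\le C_L\,Q(\varphi).
\end{equation}

\textbf{Part 1}. The truncated problem. On $\{x_n\ge0\}\setminus\{0\}$ define
\[
\Phi=\varepsilon|x|^{-\sigma},\quad\sigma=\tfrac34(n-2)\quad\text{if }n\ge3;
\qquad
\Phi=\varepsilon|x|^{-\sigma}\cos\tfrac\theta2,\quad\sigma=\tfrac14\quad\text{if }n=2,
\]
where $\theta\in[-\frac\pi2,\frac\pi2]$ is the angle between $x$ and $e_2$. Then $\Phi>0$ and $-\Delta\Phi=\gamma|x|^{-2}\Phi$ for a constant $\gamma=\gamma(n)>0$. With $r_0=n+2$, we also have $|\nabla\Phi|\le\Phi$ for $|x|\ge r_0$. Fix $\varepsilon\in(0,\frac12)$ such that $(2\varepsilon)^{5/(2\sigma)}\le\gamma$. For large $i$ we have $\sigma(p-1)\ge5/2$, and so
\begin{equation}\label{eqPhi}
(2\Phi)^{p-1}\le\gamma|x|^{-5/2}\qquad\text{for }|x|\ge1 .
\end{equation}
Let
\[
g(x,t)=\begin{cases}t_+^p,&|x|<r_0,\\ \min\{t_+,\Phi(x)\}^p,&|x|\ge r_0,\end{cases}
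\qquad G(x,t)=\int_0^tg(x,t')\,dt' .
\]
For $t\ge0$ we have $G\le gt$ and $PG\le t^P$. Put $E=S_+^{n/2}$ if $n\ge3$, and $E=4\pi e/P$ if $n=2$. Consider
\[
M=\max\Bigl\{\int_\Omega G(x,\varphi):\ \varphi\in H^1(\Omega)\text{ even},\ Q(\varphi)\le E\Bigr\}.
\]
Since $p$ is subcritical, the maximum is attained at some $u\ge0$ with $Q(u)=E$. As $g$ is even in $x$, the function $u$ is a weak solution of
\begin{equation}\label{eqTrunc}
-\Delta u=\mu g(x,u)\ \text{ in }\Omega,\qquad\partial_\nu u+u=0\ \text{ on }\partial\Omega,\qquad\mu=\frac{E}{\int_\Omega g(x,u)u}.
\end{equation}
For each $i$, it is continuous on $\overline\Omega$ and positive in $\Omega$.

\textbf{Part 2}. The multiplier when $n\ge3$. We claim that, along a subsequence,
\begin{equation}\label{eqMu3}
\mu\to1,\qquad\|u\|_{2^*}^{2^*}\to E,\qquad \|u\|_{L^d(\Omega\cap B_L)}\to0\quad\text{for all }d<2^*,\ L>0 .
\end{equation}
Testing with multiples of \eqref{eqTest}, where $x_0=0$, gives $\liminf PM\ge(E/S_+)^{2^*/2}=E$. By \eqref{eqSob},
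\begin{equation}\label{eqDef}
S_+\|u\|_{2^*}^2\le E-\Bigl(1-\frac{n-2}{2R}\Bigr)\int_{\partial\Omega}u^2 ,
\end{equation}
so $\|u\|_{2^*}^{2^*}\le E$ for large $i$. Since $\sigma p\cdot\frac{2n}{n+2}\to\frac{3n}2>n$, H\"older's inequality shows that
\begin{equation}\label{eqTail}
\lim_{L\to\infty}\limsup_{i\to\infty}\int_{\Omega\setminus B_L}\Phi^pu=0 .
\end{equation}
For $L\ge r_0$ we have
\[
PM\le|B_L|^{1-P/2^*}\|u\|_{2^*}^P+P\int_{\Omega\setminus B_L}\Phi^pu .
\]
It follows that $PM\to E$ and $\|u\|_{2^*}^{2^*}\to E$. Then $\int_{\partial\Omega}u^2\to0$ by \eqref{eqDef}.

By \eqref{eqLoc}, a subsequence has a local weak limit $u_\infty\ge0$ on the half-space. Its trace is zero, and \eqref{eqTrunc} gives $\int_{\{x_n>0\}}\nabla u_\infty\cdot\nabla\varphi\ge0$ for all $0\le\varphi\in C_c^\infty(\R^n)$. Hence $u_\infty(x',|x_n|)$ is a nonnegative superharmonic function on $\R^n$ with zero trace on a hyperplane. By the strong maximum principle, $u_\infty=0$. Rellich's theorem now gives the last assertion of \eqref{eqMu3}. Together with \eqref{eqTail}, this yields
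\[
\Bigl|\int_\Omega g(x,u)u-PM\Bigr|\le P\int_{\Omega\setminus B_{r_0}}\Phi^pu\longrightarrow0 ,
\]
and so $\mu\to1$.

\textbf{Part 3}. The multiplier when $n=2$. The even function $\ell=\min\{P/4,\log_+(1/|x|)\}$ vanishes outside $B_1$ and satisfies
\[
Q(\ell)\le\frac{\pi P}4+C,\qquad\|\ell\|_P^2\ge(1-o(1))\frac{P^2}{16e}.
\]
Testing with $(E/Q(\ell))^{1/2}\ell$ gives $\liminf M^{1/P}\ge1$. Since $G\le gt$, we have $\mu\le E/M$, and therefore
\begin{equation}\label{eqMu2}
\limsup\mu^{1/P}\le1 .
\end{equation}
By \eqref{eqMu3} and \eqref{eqMu2}, in every dimension,
\begin{equation}\label{eqMu}
\mu\le2^{p-1}\quad\text{for large }i .
\end{equation}

\textbf{Part 4}. We show that
\begin{equation}\label{eqSmall}
\sup_{\Omega\cap\partial B_{r_0}}u\longrightarrow0 .
\end{equation}
Fix $z$ with $|z|=r_0$ and $z_n\ge0$. By compactness, it suffices to prove that $u\to0$ uniformly in $\Omega\cap B_{1/4}(z)$. We use the local boundedness estimate \cite[Theorem~4.1]{HL11}, after flattening and even reflection; the boundary term has the favorable sign. It says that if $u\ge0$, $-\Delta u\le Wu+F$ and $\partial_\nu u\le0$ in $B_{1/2}(z)$, and if $W$ is bounded in $L^d$ for some $d>n/2$, then
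\begin{equation}\label{eqDG}
\sup_{\Omega\cap B_{1/4}(z)}u\le C\bigl(\|u\|_{L^2(\Omega\cap B_{1/2}(z))}+\|F\|_{L^d(\Omega\cap B_{1/2}(z))}\bigr).
\end{equation}

Let $N=B_1(z)\cup B_1(z^*)$, and choose an even cutoff $\eta\in C_c^\infty(N)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}(z)$. Since $r_0\ge4$, there are two cases. Either $z_n\ge2$, and then $N\subset\Omega$ for large $i$; or $|z'|>2$, and then the two balls are disjoint. In the second case, an even function $\varphi$ supported in $N$ is the sum of two congruent pieces with disjoint supports.

Let first $n\ge3$. For even $\varphi\in H^1(\Omega)$ supported in $N$ and large $i$, we have
\begin{equation}\label{eqImp}
S\|\varphi\|_{2^*}^2\le Q(\varphi).
\end{equation}
In the first case this is the Sobolev inequality. In the second it follows by applying \eqref{eqSob} to each piece, because $2^{2/2^*}S=2S_+$.

We now argue as in Brezis--Kato \cite{BK79}. Choose $t\in(1,2^*/2)$ and $\vartheta$ with $S_+/S<\vartheta<(2t-1)/t^2$. Put $W=\mu u^{p-1}$. Testing \eqref{eqTrunc} with $\eta^2u^{2t-1}$ and using Young's inequality, we get
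\[
\vartheta\,Q(\eta u^t)\le\|W\|_{L^{n/2}(\Omega\cap N)}\|\eta u^t\|_{2^*}^2+C\int_{\Omega\cap N}u^{2t}.
\]
By \eqref{eqMu3}, the last integral tends to zero, and
\[
\limsup\|W\|_{L^{n/2}(\Omega\cap N)}\le E^{2/n}=S_+<\vartheta S .
\]
So \eqref{eqImp} gives $\|\eta u^t\|_{2^*}\to0$. In particular, $W$ is bounded in $L^{tn/2}(\Omega\cap B_{1/2}(z))$, and \eqref{eqDG} with $F=0$ gives the uniform convergence.

Let now $n=2$. Moser's inequality \cite{Mos71} states that
\[
\int_{O}\exp\bigl(4\pi\varphi^2/\|\nabla\varphi\|_2^2\bigr)\le C|O|\qquad\text{for }0\ne\varphi\in H_0^1(O)
\]
on any bounded open set $O\subset\R^2$. Combining it with $\zeta^{d/2}\le(d/2e)^{d/2}e^\zeta$ for $\zeta\ge0$, we find that every even $\varphi\in H^1(\Omega)$ supported in $N$ satisfies
\begin{equation}\label{eqMos}
\|\varphi\|_d\le C^{1/d}\Bigl(\frac d{8\pi e}\Bigr)^{1/2}\|\nabla\varphi\|_2,\qquad d\ge2 .
\end{equation}
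In the second case one extends a single piece by inversion in the circle $\partial\Omega$. The extension has uniformly bounded support, and its Dirichlet integral equals $\int_\Omega|\nabla\varphi|^2$.

Take $\varphi=\eta\,(u-K\sqrt E)_+$ with a constant $K$. By \eqref{eqLoc},
\[
\int_{\Omega\cap N}(u-K\sqrt E)_+^2\le\frac1{K^2E}\int_{\Omega\cap N}u^4\le\frac{CE}{K^2},
\]
so $\|\nabla\varphi\|_2\le(1+C/K)\sqrt E$. Apply \eqref{eqMos} with $d=3p/2$, and recall that $E=4\pi e/P\to0$. For a large fixed $K$, we obtain
\[
\limsup\|u\|_{L^{3p/2}(\Omega\cap B_{1/2}(z))}\le\frac{\sqrt3}2\Bigl(1+\frac CK\Bigr)<1 .
\]
By \eqref{eqMu2}, the function $F=\mu u^p$ then tends to zero in $L^{3/2}(\Omega\cap B_{1/2}(z))$. By \eqref{eqLoc}, $u\to0$ in $L^2$ on the same set. So \eqref{eqDG} with $W=0$ completes the proof of \eqref{eqSmall}.

\textbf{Part 5}. Removing the truncation. For large $i$, \eqref{eqSmall} gives $u<\Phi$ on $\overline\Omega\cap\partial B_{r_0}$. For $|x|>r_0$, \eqref{eqPhi} and \eqref{eqMu} give
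\[
-\Delta u\le\mu\Phi^p\le\gamma|x|^{-2}\Phi=-\Delta\Phi\ \text{ in }\Omega,\qquad\partial_\nu\Phi+\Phi\ge0\ \text{ on }\partial\Omega .
\]
Testing with $(u-\Phi)_+$ on $\Omega\setminus B_{r_0}$ shows that $u\le\Phi$ there. Hence $g(x,u)=u^p$ in $\Omega$, and $u$ solves \eqref{eqScaled}.

Suppose finally that $u$ is radial about $Re_n$. For each $x\in\Omega$, one of the points $x$ and $2Re_n-x$ has norm at least $R$. By $u\le\Phi$, \eqref{eqPhi} and \eqref{eqMu}, we get $\mu u^{p-1}\le\gamma R^{-5/2}$ in all of $\Omega$. Therefore
\[
Q(u)\le\gamma R^{-5/2}\int_\Omega u^2 .
\]
But for $R\ge1$, scaling gives $Q(u)\ge\lambda_1R^{-2}\int_\Omega u^2$, where $\lambda_1>0$ is the first Robin eigenvalue of $B$ with parameter $1$. These inequalities are incompatible for large $R$.
\end{proof}

The three propositions together give the second main result.

\begin{proof}[Proof of Theorem~\ref{thmBreak}]
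Part (1) is contained in Proposition~\ref{propExp}. If part (2) failed for some $k>2$, there would be $p_i\to p_*$ and $\beta_i\ge k/(p_i-1)$ for which all solutions of \eqref{eqLE} are radial. Along a subsequence, $\beta_i$ either stays bounded or tends to infinity. Proposition~\ref{propBdd} excludes the first alternative, and Proposition~\ref{propLarge} excludes the second.
\end{proof}

\end{document}
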